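# Convergence of formal CR maps by restriction to arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Merker's theorem that S-solvable, S-finite and S-nondegenerate formal maps from a minimal real-analytic generic submanifold converge. The same proof gives the later theorem of Sunyé on holomorphically nondegenerate targets. It uses neither Artin's approximation theorem nor the Segre-set criterion for minimality. We restrict the map to holomorphic arcs, where the implicit function theorem is enough, and finish with Baire's theorem.

## 1. Introduction

### Setting

Let $M=\{\rho(t,\bar t)=0\}\subset\mathbb C^n$ be a real-analytic generic submanifold through $0$, of CR dimension $m$. Let $\mathcal M=\{\rho(t,\tau)=0\}\subset\mathbb C^{2n}$ be its complexification. Write $w$ and $\zeta$ for the first $m$ components of $t$ and $\tau$. After renumbering, both
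$$x=(w,\tau)\qquad\text{and}\qquad(\zeta,t)$$
are holomorphic coordinate systems on $(\mathcal M,0)$. Put $L_j=\partial/\partial w_j$ in the first system and $\underline L_j=\partial/\partial\zeta_j$ in the second. These are the complexified $(1,0)$ and $(0,1)$ vector fields of $M$.

As in [Me1], we use *minimality* of $M$ at $0$ in its equivalent form, finite type: the $L_j$, the $\underline L_j$ and their iterated brackets span $T_0\mathcal M$.

Let $M'\subset\mathbb C^{n'}$ be a second real-analytic generic submanifold through $0$, with primed notation. A formal map $h\in\mathbb C[[t]]^{n'}$ with $h(0)=0$ *sends $M$ into $M'$* if $\rho'(h(t),\bar h(\tau))=0$ on $\mathcal M$. For $\gamma\in\mathbb N^m$ and an independent variable $Y\in\mathbb C^{n'}$, set
$$R_\gamma(x,Y)=\underline L^\gamma\big[\rho'(Y,\bar h(\tau))\big].$$
Since $\underline L_jt=0$, we have $R_\gamma(x,h(t))=0$. Let $J_h$ be the matrix with $n'$ columns obtained by stacking all the matrices $\partial_YR_\gamma(x,h(t))$. Its rank is taken over the fraction field $K$ of $\mathbb C[[x]]$.

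Following [Me1, Definition 1.1.3], the map $h$ is

* *S-solvable* if some $n'\times n'$ minor of $J_h$ is nonzero at $0$;
* *S-nondegenerate* if some such minor is not identically zero on the Segre variety $\{\tau=0\}$;
* *S-finite* if $Y=0$ is an isolated common zero of the $R_\gamma(0,Y)$.

The manifold $M'$ is *S-nondegenerate* if its identity map is. By Stanton's criterion [BER1, Chapter 11], $M'$ is *holomorphically nondegenerate* exactly when the matrix $J_{\mathrm{id}}$ of its identity map has rank $n'$. We use only this rank condition, which S-nondegeneracy clearly implies.

**Theorem 1.** *Let $M$ be minimal at $0$, and let $h$ be a formal map sending $M$ into $M'$. Then $h$ converges in each of the following cases.*

(a) *$J_h$ has rank $n'$. This holds if $h$ is S-solvable or S-nondegenerate.*

(b) *$h$ is S-finite.*

(c) *$n=n'$, $\dim M=\dim M'$, $\det(\partial h/\partial t)\not\equiv0$, and $M'$ is holomorphically nondegenerate.*

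Parts (a) and (b) contain Theorem 1.2.1 of [Me1]. Part (c) contains its Main Theorem: a formal equivalence between minimal S-nondegenerate manifolds converges. We deduce all three parts from one criterion.

**Theorem 2.** *Let $M$ be minimal at $0$. Let $h\in\mathbb C[[t]]^{n'}$ and $g\in\mathbb C[[\tau]]^p$ vanish at $0$, and let $y(x)$ be the restriction of $h(t)$ to $\mathcal M$. Suppose that some $F\in\mathbb C\{x,Y,G\}^{n'}$ satisfies*
$$F\big(x,y(x),g(\tau)\big)=0,\qquad \Delta(x):=\det F_Y\big(x,y(x),g(\tau)\big)\not\equiv0. \tag{1}$$
*Then $h$ converges.*

### Previous results

Chern and Moser [CM] proved that formal equivalences of Levi-nondegenerate hypersurfaces converge. Baouendi, Ebenfelt and Rothschild treated minimal manifolds that are finitely nondegenerate or essentially finite (see [BER2]). Merker [Me1] treated the S-nondegenerate case.

Part (c) was proved for finite maps by Baouendi, Mir and Rothschild [BMR]; see also [Me2]. Sunyé [Su] proved it as stated, by an argument that also simplifies [BMR] in the invertible case.

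Criteria like Theorem 2, with an arbitrary formal $g$, are due to Mir for a single equation ([Mi1, Theorem 5.1], [Mi2, Proposition 2.2]) and to Lamel and Mir for systems [LM1]. Lamel and Mir [LM2] also proved that a divergent map from a minimal $M$ sends $M$ into the set of points of infinite D'Angelo type of the target. That theorem is not reproved here.

### What is new

The contribution is the proof, not the statements. The simplest earlier proofs that I know are those of [Me1] and [Su, §4]. They rest on three things:

1. Artin's approximation theorem in several variables;
2. the Baouendi–Ebenfelt–Rothschild theorem on the rank of the iterated Segre maps $v_k$;
3. an induction showing that the jets of $h$ converge along each $v_k$, followed by a descent from $h\circ v_k$ to $h$.

The proof in [Su] also quotes mapping identities and a uniqueness theorem of Juhlin.

Here all of this is replaced by four short lemmas, proved in full. Theorem 2 and parts (a) and (c) of Theorem 1 need only flows of vector fields, the implicit function theorem, Cauchy's inequalities and Baire's theorem. Part (b), whose hypothesis concerns analytic sets, also uses the Weierstrass finiteness theorem.

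Several ideas are borrowed. Propagating convergence of all derivatives along Segre varieties comes from [BER2] and [Me1]. Detecting divergence by a deformation comes from [MMZ] and [LM2]. Truncating at an order shifted by that of $\Delta$ appears in [Su, §4.1]. Lemma 1 is a one-variable desingularization in the manner of Néron and Płoski (see [Ro]). Lemma 3 adapts the Chow–Rashevskii commutator argument to arcs. Lemma 4 is classical and goes back to Zorn [Zo].

## 2. Four lemmas

Throughout, $s$ is a single variable, and $O(s^k)$ denotes a multiple of $s^k$.

The first lemma writes finitely many formal series in $s$ as convergent functions of series that satisfy no convergent relation.

**Lemma 1.** *Let $u$ be a finite tuple of elements of $\mathbb C[[s]]$. There are $q\ge0$, series $z=(z_1,\dots,z_q)$ in $s\mathbb C[[s]]$, and a tuple $\Phi$ of elements of $\mathbb C\{s,Z\}=\mathbb C\{s,Z_1,\dots,Z_q\}$ such that $u=\Phi(s,z(s))$ and the substitution*
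$$\mathbb C\{s,Z\}\to\mathbb C[[s]],\qquad f\mapsto f(s,z(s)),$$
*is injective.*

*Proof.* Representations $u=\Phi(s,z(s))$ exist, for instance with $z=u-u(0)$. Choose one with $q$ minimal, and suppose that $f(s,z(s))=0$ for some convergent $f\neq0$.

Translation by $z(s)$ is an automorphism of $\mathbb C[[s,Z]]$, so $f(s,z(s)+Z)\ne0$. Hence some $Z$-derivative of $f$ does not vanish at $Z=z(s)$. Replacing $f$ by a suitable derivative and renumbering, we may assume that
$$f(s,z(s))=0,\qquad f_Z(s,z(s))=s^ev+O(s^{e+1}),\qquad v\in\mathbb C^q,\quad v_q\ne0 .$$

Write $z=\pi+s^{e+1}\tilde z$, where $\pi$ is polynomial and $\tilde z(0)=0$. Then $f_Z(s,\pi)=s^ev+O(s^{e+1})$ too, and Taylor's formula gives
$$f(s,\pi+s^{e+1}Z)=f(s,\pi)+s^{2e+1}\,v\cdot Z+O(s^{2e+2})\quad\text{in }\mathbb C\{s,Z\}.$$
The left side vanishes at $Z=\tilde z$, so $f(s,\pi)=O(s^{2e+2})$. Dividing by $s^{2e+1}$, we find that $\tilde z$ solves a convergent equation of the form $v\cdot Z+O(s)=0$.

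By the implicit function theorem, $\tilde z_q$ is a convergent function of $s,\tilde z_1,\dots,\tilde z_{q-1}$. The same then holds for $z$ and $u$, contradicting the minimality of $q$. ∎

An *arc* is a holomorphic germ $a:(\mathbb C,0)\to(\mathbb C^\nu_x,0)$. For $f\in\mathbb C[[x]]$ put
$$f_a=f(a(s)+x)=\sum_\alpha\frac{(\partial^\alpha f)(a(s))}{\alpha!}\,x^\alpha .$$
Given a formal map $y(x)$, call the arc $a$ *good* if every series $(\partial^\alpha y)(a(s))$ converges. Equivalently, the components of $y_a$ lie in $\mathbb C\{s\}[[x]]$. No common radius of convergence is required. The zero arc is good.

**Lemma 2.** *Let $x=(w,\tau)$. Let $y(x)$ and $g(\tau)$ be formal maps vanishing at $0$ that satisfy (1) with $F$ convergent. If two arcs $a,b$ have the same $\tau$-component and $a$ is good, then $b$ is good.*

*Proof.* Coefficients, degrees and orders refer to the variables $x$. Write $b-a=(\delta(s),0)$. Then $g_a=g_b$, and this series does not involve $w$. Also $\Delta_b\neq0$, since it reduces to $\Delta$ at $s=0$. Let $e$ be the order of $\Delta_b$. Fix $k\ge0$ and put $\ell=k+e$.

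Apply Lemma 1 to the coefficients of degree at most $\ell$ of $y_b$ and $g_b$. Put $\mathcal A=\mathbb C\{s,Z\}$, and let a star denote the substitution $Z=z(s)$. We obtain $P\in\mathcal A[x]^{n'}$ and $Q\in\mathcal A[\tau]^p$, vanishing at the origin, with
$$P^*\equiv y_b \mod (x)^{\ell+1},\qquad Q^*\equiv g_b=g_a \mod(\tau)^{\ell+1}.$$
We claim that
$$F(b+x,P,Q)\equiv0 \mod (x)^{\ell+1},\tag{2}$$
$$F(a+x,y_a,Q)\equiv0 \mod(\tau)^{\ell+1}.\tag{3}$$
By the chain rule, both left sides have all their coefficients in $\mathcal A$. For (3), this is where we use that $a$ is good. By (1), both congruences hold after applying the star. The star acts on each coefficient separately and is injective on $\mathcal A$, so the claim follows.

Now work in $\mathbb C[[s,Z,x]]$ and substitute $w+\delta(s)$ for $w$ in (3). This fixes $Q$ and the ideal $(\tau)^{\ell+1}$. It turns $a+x$ into $b+x$ and $y_a$ into $y_b$. Comparing with (2), we get
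$$F(b+x,P,Q)\equiv F(b+x,y_b,Q)\mod(x)^{\ell+1}.$$
Differentiate with respect to $Z_i$, on which $y_b$ does not depend, and apply the star. The terms containing $\partial_{Z_i}Q$ cancel modulo $(x)^{\ell+1}$, because $P^*\equiv y_b$. What remains is
$$F_Y(b+x,y_b,g_b)\,(\partial_{Z_i}P)^*\equiv0\mod(x)^{\ell+1}.$$
Multiplying by the adjugate matrix gives $\Delta_b\,(\partial_{Z_i}P)^*\equiv0 \bmod (x)^{\ell+1}$. Orders add because $\mathbb C[[s]]$ is a domain, so $(\partial_{Z_i}P)^*\equiv0\bmod(x)^{k+1}$.

By injectivity again, $\partial_{Z_i}P\equiv0\bmod(x)^{k+1}$ for every $i$. So the coefficients of $P$ of degree at most $k$ lie in $\mathbb C\{s\}$, and they equal those of $y_b$. Since $k$ was arbitrary, $b$ is good. ∎

Let $\mathcal V$ be a set of holomorphic vector fields near $0\in\mathbb C^\nu$. A *move* replaces an arc $a(s)$ by the arc $\exp(\lambda(s)V)(a(s))$, where $V\in\mathcal V$ and $\lambda\in s\mathbb C\{s\}$.

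**Lemma 3.** *Suppose that the fields in $\mathcal V$ and their iterated brackets span $\mathbb C^\nu$ at $0$. Then there is $N\geq1$ such that, for every small $c\in\mathbb C^\nu$, the arc $s^Nc$ is obtained from the zero arc by finitely many moves.*

*Proof.* By the Jacobi identity, it suffices to consider brackets $X=[\cdots[V_1,V_2],\dots,V_l]$ with $V_i\in\mathcal V$. Let $u$ be a scalar parameter. We claim that some finite composition $\varphi_X(s,u)$ of flows of fields in $\mathcal V$, with times $\pm s$ or $\pm us$, satisfies
$$\varphi_X(s,u)(x)=x+us^lX(x)+O(s^{l+1}).$$

For $l=1$ take $\exp(usX)$. To pass from $X$ to $[X,V]$, write $\varphi=\varphi_X=\mathrm{id}+s^lA$ and $\psi=\exp(sV)=\mathrm{id}+sB$. At $s=0$ we have $A=uX$ and $B=V$. Therefore
$$\begin{aligned}\psi(\varphi(x))-\varphi(\psi(x))&=s\big(B(x+s^lA)-B(x)\big)-s^l\big(A(x+sB)-A(x)\big)\\&=us^{l+1}[X,V](x)+O(s^{l+2}).\end{aligned}$$
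Composing on the right with $(\varphi\circ\psi)^{-1}=\mathrm{id}+O(s)$ shows that $\psi\circ\varphi\circ\psi^{-1}\circ\varphi^{-1}$ serves as $\varphi_{[X,V]}$. This proves the claim.

Choose brackets $X_1,\dots,X_\nu$ whose values at $0$ form a basis. Let $N$ be a common multiple of their lengths $l_1,\dots,l_\nu$. With $u=(u_1,\dots,u_\nu)$,
$$\varphi_{X_1}(s^{N/l_1},u_1)\circ\cdots\circ\varphi_{X_\nu}(s^{N/l_\nu},u_\nu)(0)=s^NE(s,u),$$
where $E$ is holomorphic near $0$ and $E(0,u)=\sum u_iX_i(0)$. For small $c$, the implicit function theorem gives a holomorphic $u(s)$ with $E(s,u(s))=c$. After substituting $u=u(s)$, the left side is a finite sequence of moves applied to the zero arc. ∎

**Lemma 4.** *Let $f\in\mathbb C[[x]]$. If $f(sc)\in\mathbb C\{s\}$ for every small $c\in\mathbb C^\nu$, then $f$ converges.*

*Proof.* By scaling, the hypothesis holds for every $c$. Let $f_k$ be the homogeneous part of $f$ of degree $k$. The closed sets
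$$\{c:\ |f_k(c)|\le j^k\text{ for all }k\ge1\},\qquad j=1,2,\dots,$$
cover $\mathbb C^\nu$. By Baire's theorem, one of them contains a closed polydisc, say of centre $c_0$ and radius $r>0$. For $|\alpha|=k\geq 1$, the coefficient of $x^\alpha$ in $f$ equals $\partial^\alpha f_k(c_0)/\alpha!$, because $\partial^\alpha f_k$ is constant. By Cauchy's inequalities its modulus is at most $(j/r)^k$. ∎

## 3. Proof of Theorem 2

Consider arcs in $\mathcal M$, and take $\mathcal V=\{L_1,\dots,L_m,\underline L_1,\dots,\underline L_m\}$. By the chain rule, whether an arc is good for $y$ does not depend on the holomorphic coordinates used on $\mathcal M$. In the coordinates $(\zeta,t)$ we have $y=h(t)$, so goodness depends only on the $t$-component of the arc.

A move along $\underline L_j$ does not change the $t$-component, so it preserves goodness. A move along $L_j$ does not change the $\tau$-component, so it preserves goodness by Lemma 2.

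The zero arc is good. By minimality and Lemma 3, the arc $s^Nc$ is therefore good for every small $c$. In particular $y(s^Nc)$ converges, and hence so does $y(sc)$. By Lemma 4, $y$ converges. Reading this in the coordinates $(\zeta,t)$, we see that $h$ converges. ∎

## 4. Proof of Theorem 1

By the chain rule, for $|\gamma|\le k$ we can write $R_\gamma(x,Y)=F_\gamma(x,Y,g(\tau))$, where $F_\gamma$ is convergent and
$$g(\tau)=\big(\partial^\alpha\bar h(\tau)-\partial^\alpha\bar h(0)\big)_{|\alpha|\le k}.$$
Thus $F_\gamma(x,y,g)=0$.

**(a)** Choose $n'$ independent rows of $J_h$, and take $k$ large enough to include them. The corresponding components of the $F_\gamma$ form a system satisfying (1), so Theorem 2 applies.

**(b)** We use the Weierstrass finiteness theorem in the following standard form [GR]. If $I\subset\mathbb C\{v,Y\}$ is an ideal and $Y=0$ is an isolated zero of $I|_{v=0}$, then $\mathbb C\{v,Y\}/I$ is a finite $\mathbb C\{v\}$-module.

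Take $v=(x,G)$, and let $I$ be the ideal of all convergent $f$ with $f(x,y,g)=0$. It contains the components of $F_\gamma$ for $|\gamma|\le k$. By Noetherianity, finitely many of the $R_\gamma(0,Y)=F_\gamma(0,Y,0)$ already have an isolated common zero at $0$. So the finiteness theorem applies for large $k$. Hence, for each $i$, the ideal $I$ contains a monic polynomial $f_i\in\mathbb C\{x,G\}[Y_i]$.

Choose $f_i$ of least degree. This degree is positive because $1\notin I$. The derivative $\partial f_i/\partial Y_i$ is a nonzero constant times a monic polynomial of lower degree, so it is not in $I$. The system $F=(f_1,\dots,f_{n'})$ has diagonal matrix $F_Y$, and therefore satisfies (1). Theorem 2 applies.

**(c)** We show that $J_h$ has rank $n$, so that (a) applies. Let $H:\mathcal M\to\mathcal M'$ be the formal map induced by $(h,\bar h)$.

The Jacobian determinant of $(h,\bar h)$ is $\det(\partial h/\partial t)\cdot\det(\partial\bar h/\partial\tau)$. It is not identically zero on $\mathcal M$, because each of $t$ and $\tau$ is part of a coordinate system. So the differential of $(h,\bar h)$ is injective over $K$, and so is its restriction $dH$. Since $\dim\mathcal M=\dim\mathcal M'$, we get $\det dH\ne0$. This has two consequences.

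First, $f\circ H\neq0$ for every nonzero series $f$ on $\mathcal M'$. Otherwise take a counterexample $f$ of least order. It is not constant. By the chain rule, all its first derivatives also vanish after composition with $H$, and one of them is a counterexample of lower order.

Second, write $H=(\theta(\zeta,t),h(t))$ in the coordinates $(\zeta,t)$ and $(\zeta',t')$. Then $dH$ is block triangular, so $\partial\theta/\partial\zeta$ is invertible over $K$.

Let $\sigma$ run over the rows of $\partial\rho'/\partial t'$, restricted to $\mathcal M'$. The rows of $J_{\mathrm{id}}$ are the $\partial_{\zeta'}^\gamma\sigma$, and the rows of $J_h$ are the $\partial_\zeta^\gamma(\sigma\circ H)$. The $K$-span $W$ of the rows of $J_h$ is stable under each $\partial_{\zeta_j}$. For any row vector $f$ of series on $\mathcal M'$,
$$\partial_{\zeta_j}(f\circ H)=\sum_i\frac{\partial\theta_i}{\partial\zeta_j}\,(\partial_{\zeta'_i}f)\circ H .$$
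Since $\partial\theta/\partial\zeta$ is invertible, $f\circ H\in W$ implies $(\partial_{\zeta_i'}f)\circ H\in W$ for every $i$. By induction, $W$ contains every row of $J_{\mathrm{id}}\circ H$.

By hypothesis $J_{\mathrm{id}}$ has a nonzero $n\times n$ minor, and this minor stays nonzero after composition with $H$. Hence $W=K^n$. ∎

## References

[BER1] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, 1999.

[BER2] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Convergence and finite determination of formal CR mappings, *J. Amer. Math. Soc.* 13 (2000), 697–723.

[BMR] M. S. Baouendi, N. Mir, L. P. Rothschild, Reflection ideals and mappings between generic submanifolds in complex space, *J. Geom. Anal.* 12 (2002), 543–580.

[CM] S. S. Chern, J. K. Moser, Real hypersurfaces in complex manifolds, *Acta Math.* 133 (1974), 219–271.

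[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984, Chapters 2–3.

[LM1] B. Lamel, N. Mir, Convergence of formal CR mappings into strongly pseudoconvex Cauchy–Riemann manifolds, *Invent. Math.* 210 (2017), 963–985.

[LM2] B. Lamel, N. Mir, Convergence and divergence of formal CR mappings, *Acta Math.* 220 (2018), 367–406.

[Me1] J. Merker, On the convergence of S-nondegenerate formal CR maps between real analytic CR manifolds, arXiv:math/9901027.

[Me2] J. Merker, Étude de la régularité analytique de l'application de réflexion CR formelle, *Ann. Fac. Sci. Toulouse* (6) 14 (2005), 215–330.

[Mi1] N. Mir, On the convergence of formal mappings, *Comm. Anal. Geom.* 10 (2002), 23–59.

[Mi2] N. Mir, Convergence of formal embeddings between real-analytic hypersurfaces in codimension one, *J. Differential Geom.* 62 (2002), 163–173.

[MMZ] F. Meylan, N. Mir, D. Zaitsev, Approximation and convergence of formal CR-mappings, *Int. Math. Res. Not.* 2003, no. 4, 211–242.

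[Ro] G. Rond, Artin approximation, arXiv:1506.04717.

[Su] J.-C. Sunyé, On formal maps between generic submanifolds in complex space, arXiv:0906.1955.

[Zo] M. A. Zorn, Note on power series, *Bull. Amer. Math. Soc.* 53 (1947), 791–792.
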